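\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal convergence rates for the brush problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
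\maketitle

\noindent{\bf Key words and phrases:} Homogenization, brush-type domain, thin domains, operator error estimates, Lipschitz domains.\\
{\bf Mathematics Subject Classification 2020:} 35B27, 35B25, 35J25, 35R02.

\begin{abstract}
We consider the Neumann problem for $-\Delta u+u=f$ in a brush in $\R^{N+1}$, formed by a fixed body and thin teeth of width at most $\eps$, all obtained by squeezing a model tooth. Arrieta and Dom\'inguez-de-Tena proved an $H^1$ corrector theorem for each fixed $f$, without a rate. We determine the exact order of the error, uniformly in $f\in L^2$, for every model tooth and every distribution of the teeth. It is the sum of a junction term $\eps^{1/2}$, a density term and a term depending only on the model tooth. For Lipschitz teeth the last term is $O(\eps^{1/(2N)})$. When $N\ge2$ it is $o(\eps^{1/(2N)})$, and no better estimate holds, even for periodic brushes and a fixed smooth $f$. For polyhedral teeth the optimal rate is $\eps^{1/(N+1)}$. In $L^2$ these exponents double. For teeth with merely continuous boundary there is no rate, and for general teeth uniform convergence may fail.
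\end{abstract}

\section{Introduction}

A homogenization theorem replaces a problem with a fine structure by an effective one. Once the effective problem is known, one wants to know the size of the error. The most useful bounds are uniform with respect to the source term, since they compare resolvents in operator norm. For boundaries oscillating with small amplitude, bounds of this type can be found in \cite{BCFP}.

The same question arises for thin domains. For the smooth thin domains going back to Hale and Raugel \cite{HR}, the error in the energy norm is of the order of the thickness, see \cite{AS}. There are also quantitative results for neighbourhoods of graphs, see \cite{CEK} and the references therein, and for eigenvalues of thin convex domains \cite{Hu}. Prizzi and Rybakowski \cite{PR} identified the limit obtained by squeezing an arbitrary Lipschitz domain, whose sections may be disconnected. We are not aware of any rate in that generality.

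A brush, also called a thick junction, combines both features: many thin teeth of fixed height are attached to a fixed body. Its study began with Brizzi and Chalot \cite{BC}. For periodic cylindrical teeth, asymptotic error estimates were obtained by Mel'nyk \cite{Me}, and spectral asymptotics by Mel'nyk and Nazarov \cite{MN}. Gaudiello, Guib\'e and Murat \cite{GGM} proved a corrector theorem for cylindrical teeth without periodicity.

Our starting point is the paper of Arrieta and Dom\'inguez-de-Tena \cite{AD}. There the teeth are squeezed copies of an arbitrary model tooth $Y\subset\R^{N+1}$, and their bases have a limit density $\theta$ which may vanish. The main result, \cite[Theorem 2.1]{AD}, says that for each fixed $f$ the $H^1$ distance between the solution and a corrector tends to zero. We improve it in two steps.

First, under the same geometric hypotheses, we prove that the error, taken uniformly over $\|f\|_{L^2}\le1$, is bounded above and below by multiples of
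\[
\kappa(\eps)+\eps^{1/2}+d_\eps .
\]
Here $\kappa$ is the error of dimension reduction in a single tooth, and $d_\eps$ measures the deviation of the bases from the density $\theta$.

Second, we find the optimal bound for $\kappa$ in the class of Lipschitz teeth. This is the main part of the paper. One might expect the rate $\eps^{1/2}$ produced by the junctions. This is correct for planar combs and false in every higher dimension. The optimal exponent is $1/(2N)$ for Lipschitz teeth and $1/(N+1)$ for polyhedral ones. For a three-dimensional brush these are $1/4$ and $1/3$. The reason is that the limit problem treats a connected horizontal section as a perfect conductor, although a section of a Lipschitz domain may contain very long and narrow corridors. We do not determine the optimal exponents for other classes, such as H\"older or smooth teeth.

The limit problem and the form of the corrector are those of \cite{AD}. We use several classical devices: inward shifts along a transversal vector field \cite{Gr,BD}, $H^{3/2}$ regularity for the Neumann problem \cite{JK,GM}, and duality for $L^2$ estimates. Our regularity estimate for the limit problem in a tooth is an analogue of Savar\'e's Besov estimate in Lipschitz domains \cite{Sa}. It needs a different proof, because the limit space is not stable under multiplication by general cut-off functions.

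Section \ref{sec:statement} describes the problem and states the results. Section \ref{sec:tools} contains the tools, and Section \ref{sec:results} the proofs of the estimates. Section \ref{sec:examples} is devoted to the examples showing optimality. Two auxiliary lemmas are proved in the Appendix.

\section{Statement of the problem}\label{sec:statement}

\subsection{Description of the problem}

Let $N\ge1$. Points of $\R^{N+1}$ are written $(x,y)$ or $(\xi,y)$, with $y\in\R$ the vertical variable. The geometry is that of \cite{AD}. The body $\Omega^b\subset\{y<0\}$ is a bounded Lipschitz domain containing $\Omega'\times(-1,0)$, where $\Omega'\subset\R^N$ is a domain. A \emph{model tooth} is a domain $Y\subset B(0,R_1)\times(0,L)$ such that
\[
\partial Y\cap\{y=0\}=\overline\omega\times\{0\},\qquad \omega\times(0,\delta_0)\subset Y,
\]
for some $\delta_0>0$ and some Lipschitz domain $\omega\ni0$ with $|\omega|=1$. No regularity of $Y$ is assumed unless stated.

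Given finitely many points $x_n$ and widths $l_n>0$, put
\[
Y_n=\{(x_n+l_n\xi,y):(\xi,y)\in Y\},\qquad \omega_n=x_n+l_n\omega,\qquad B_n=B(x_n,R_1l_n).
\]
We assume that $\omega_n\subset\Omega'$ and that the balls $B_n$ are disjoint. The small parameter is $\eps=\max_nl_n$. The brush is
\[
\Omega_\eps=\Omega^b\cup(\omega_\eps\times\{0\})\cup\Omega^a_\eps,\qquad \omega_\eps=\bigcup_n\omega_n,\qquad \Omega_\eps^a=\bigcup_nY_n .
\]
We write $\chi_\eps$ for the characteristic function of $\omega_\eps$. We denote by $a(\cdot,\cdot)$ and $\tn{\cdot}$ the scalar product and norm of $H^1(\Omega^b)\oplus H^1(\Omega_\eps^a)$. The space $H^1(\Omega_\eps)$ consists of those elements whose two traces on $\omega_\eps$ agree. For $f\in L^2(\Omega_\eps)$, let $u_\eps\in H^1(\Omega_\eps)$ solve
\begin{equation}\label{eq:main}
a(u_\eps,\varphi)=\int_{\Omega_\eps}f\varphi\qquad\forall\varphi\in H^1(\Omega_\eps).
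\end{equation}
A function $v$ on $Y_n$ is unfolded to $v^n(\xi,y)=v(x_n+l_n\xi,y)$ on $Y$. Then $\|v\|_{H^1(Y_n)}^2=|\omega_n|\,\|v^n\|_{l_n}^2$, where
\[
\|v\|_l^2=l^{-2}\int_Y|\nabla_\xi v|^2+b(v,v),\qquad b(u,v)=\int_Y(u_yv_y+uv).
\]

\subsection{The limit problem and the corrector}

For $v\in H^1(Y)$ let $\gamma(v)$ be the mean of its trace on $\omega\times\{0\}$. Set
\[
\cH=\{v\in H^1(Y):\nabla_\xi v=0\},\qquad V=\{v\in H^1(Y):\gamma(v)=0\},\qquad V_0=V\cap\cH .
\]
Elements of $\cH$ are locally functions of $y$ alone, and their trace on $\omega$ is constant. For $F\in L^2(Y)$ define $GF\in V_0$ by $b(GF,v)=\int_YFv$ for all $v\in V_0$. Put $h=1-G1$. Then $\gamma(h)=1$, $b(h,v)=0$ for $v\in V_0$, and
\[
m:=b(h,h)=\int_Yh>0 .
\]
Let $\theta:\Omega'\to[0,1]$ be measurable, extended by zero to $\R^N$. For $g\in L^2(\Omega')$ consider the Robin problem
\begin{equation}\label{eq:robin}
(U,\varphi)_{H^1(\Omega^b)}+m\int_{\Omega'}\theta U\varphi=\int_{\Omega^b}f\varphi+\int_{\Omega'}g\varphi\qquad\forall\varphi\in H^1(\Omega^b).
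\end{equation}

For $f\in L^2(\R^{N+1})$, the solution $(u^a_*,u^b_*)$ of the limit problem of \cite{AD} can be written as follows. Let $f^*(x)(\xi,y)=f(x,y)$ and $g_*(x)=\int_Yf^*(x)h$. Then $u_*^b$ solves \eqref{eq:robin} with $g=\theta g_*$, and
\begin{equation}\label{eq:ustar}
u_*^a(x)=u^b_*(x,0)\,h+Gf^*(x).
\end{equation}
To see this, write the test functions of \cite{AD} as $\varphi^a(x)=\varphi^b(x,0)h+v(x)$ with $v(x)\in V_0$. The corresponding corrector $u^*_\eps$ equals $u^b_*$ in $\Omega^b$, and $(u_\eps^*)^n=\fint_{\omega_n}u^a_*(x)\,dx$.

This corrector depends on the values of $f$ between the teeth, which $u_\eps$ does not see. For an estimate uniform in $f\in L^2(\Omega_\eps)$ we use the unfolded source instead. Let $u^b$ solve \eqref{eq:robin} with
\[
g=g_\eps:=\sum_n\chi_{\omega_n}\int_Yf^nh,
\]
and define
\begin{equation}\label{eq:corr}
\bar u_\eps=u^b\ \text{ in }\Omega^b,\qquad \bar u_\eps^{\,n}=\Big(\fint_{\omega_n}u^b\Big)h+Gf^n .
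\end{equation}
Note that $\|g_\eps\|_{L^2}\le C\|f\|_{L^2}$. The errors to be estimated are
\[
\cE^1_\eps=\sup_{\|f\|_{L^2(\Omega_\eps)}\le1}\tn{u_\eps-\bar u_\eps},\qquad
\cE^0_\eps=\sup_{\|f\|_{L^2(\Omega_\eps)}\le1}\|u_\eps-\bar u_\eps\|_{L^2(\Omega_\eps)} .
\]

\subsection{Main results}

The shape of the tooth enters through
\[
\cR(F,v)=b(GF,v)-\int_YFv,\qquad
\kappa(l)=\sup\{|\cR(F,v)|:\|F\|_{L^2(Y)}\le1,\ v\in V,\ \|v\|_l\le1\}.
\]
The function $\kappa$ is nondecreasing and bounded by $2$. It is the largest distance, in the norm $\|\cdot\|_l$ and for $\|F\|_{L^2}\le1$, between $GF$ and the solution in $V$ of the problem in one squeezed tooth.

The distribution of the teeth enters as follows. Let $M_\eps\phi=\sum_n\chi_{\omega_n}\fint_{\omega_n}\phi$, an orthogonal projection in $L^2(\Omega')$. Consider the Neumann problem
\begin{equation}\label{eq:neu}
(U,\varphi)_{H^1(\Omega^b)}=\int_{\Omega^b}f\varphi+\int_{\Omega'}g\varphi\quad\forall\varphi\in H^1(\Omega^b),\qquad \|f\|_{L^2(\Omega^b)}+\|g\|_{L^2(\Omega')}\le1,
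\end{equation}
and define
\begin{align*}
d_\eps&=\sup\{\|(\chi_\eps-\theta)U(\cdot,0)\|_{H^{-1/2}(\R^N)}: U\text{ solves \eqref{eq:neu} with }g=M_\eps g\},\\
D_{\eps,s}&=\sup\{\|(\chi_\eps-\theta)\phi\|_{H^{-s}(\R^N)}:\|\phi\|_{H^1(\R^N)}\le1\},\qquad s\in\{1/2,1\}.
\end{align*}
We call the brush \emph{periodic} if $\Omega'$ is Lipschitz, all $l_n=\eps$, the $x_n$ are the points of $2R_1\eps\mathbb Z^N$ with $B_n\subset\Omega'$, and $\theta=(2R_1)^{-N}$. By Lemma \ref{lem:disc}, $d_\eps\le CD_{\eps,1/2}$, all these quantities tend to zero under the hypothesis $\chi_\eps\overset{*}{\rightharpoonup}\theta$ of \cite{AD}, and $D_{\eps,s}\le C\eps^s$ for periodic brushes.

\begin{theorem}[Exact order of the error]\label{thm:brush}
Let $Y$ be any model tooth. There are $\eps_0,c,C>0$ such that, for every arrangement of the teeth with $\eps\le\eps_0$ and every $\theta$,
\begin{gather}
c\big(\kappa(\eps)+\eps^{1/2}+d_\eps\big)\le\cE_\eps^1\le C\big(\kappa(\eps)+\eps^{1/2}+d_\eps\big),\label{eq:E1}\\
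c\,\kappa(\eps)^2-C(\eps+D_{\eps,1})\le\cE^0_\eps\le C\big(\kappa(\eps)^2+\eps+D_{\eps,1}\big).\label{eq:E0}
\end{gather}
\end{theorem}

We call $Y$ \emph{polyhedral} if it is Lipschitz and $\overline Y$ is a finite union of simplices.

\begin{theorem}[The contribution of the tooth]\label{thm:tooth}
As $l\to0$:
\begin{enumerate}
\item If the embedding $H^1(Y)\subset L^2(Y)$ is compact, then $\kappa(l)\to0$.
\item If $Y$ is Lipschitz, then $\kappa(l)=O(l^{1/(2N)})$. If moreover $N\ge2$, then $\kappa(l)=o(l^{1/(2N)})$.
\item If $Y$ is polyhedral, then $\kappa(l)=O(l^{1/(N+1)})$.
\end{enumerate}
\end{theorem}

Nothing is assumed on the horizontal sections of $Y$. They may have infinitely many components, so $Y$ need not be nicely decomposed in the sense of \cite{PR,AD}.

\begin{corollary}\label{cor:rates}
If $Y$ is Lipschitz and $\eps\le\eps_0$, then
\[
\cE^1_\eps\le C\big(\eps^{1/(2N)}+d_\eps\big),\qquad \cE_\eps^0\le C\big(\eps^{1/N}+D_{\eps,1}\big).
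\]
If $f,\nabla_xf\in L^2(\R^{N+1})$, the corrector built from the $\eps$-independent limit satisfies
\begin{equation}\label{eq:orig}
\tn{u_\eps-u^*_\eps}\le C\big(\eps^{1/(2N)}+D_{\eps,1/2}\big)\big(\|f\|_{L^2}+\|\nabla_xf\|_{L^2}\big).
\end{equation}
For periodic brushes the terms $d_\eps$ and $D_{\eps,s}$ can be dropped.
\end{corollary}

\begin{remark}
The limit problem does not determine $u_*^a$ on $\Theta_0=\{\theta=0\}$. In \cite{AD} it is set to zero there, whereas we keep formula \eqref{eq:ustar}. The squared distance between the two resulting correctors is at most $\int_{\omega_\eps\cap\Theta_0}\|u_*^a(x)\|^2_{H^1(Y)}dx$. This tends to zero if $\chi_\eps\overset{*}{\rightharpoonup}\theta$, and vanishes if $\theta>0$ a.e.
\end{remark}

The rates are optimal already for a fixed smooth source. In the next statement $\bar u_\eps=u^*_\eps$ is exactly the corrector of \cite{AD}.

\begin{theorem}[Optimality]\label{thm:sharp}
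Consider periodic brushes. Fix $0\le f\in C_c^\infty(\Omega^b)$, $f\not\equiv0$, and let $e(\eps)=\|u_\eps-\bar u_\eps\|_{H^1(\Omega^a_\eps)}$. Let $\lambda(\eps)>0$ be any function tending to $0$ as $\eps\to0$.
\begin{enumerate}
\item For $N\ge2$ there is a Lipschitz tooth with $\limsup_{\eps\to0}e(\eps)/(\lambda(\eps)\eps^{1/(2N)})=\infty$.
\item For $N\ge2$ there is a polyhedral tooth with $e(\eps)\ge c\,\eps^{1/(N+1)}$ for all small $\eps$.
\item For $N\ge1$ there is a tooth with continuous boundary such that $\limsup_{\eps\to0}e(\eps)/\lambda(\eps)=\infty$.
\item For $N\ge1$ there is a model tooth such that $\cE^1_\eps\ge\cE_\eps^0\ge c$ for all small $\eps$.
\end{enumerate}
\end{theorem}

For $N=1$ the rate $\eps^{1/2}$ for $\cE^1_\eps$ cannot be improved for any tooth, by \eqref{eq:E1}. The $L^2$ exponents are also optimal, see Remark \ref{rem:L2}.

\subsection{Overview of the method}

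The functional $\cR(F,\cdot)$ vanishes on $V_0$. We show that a function with $\|v\|_l\le1$ lies within $L^2$ distance $CT$, $T=l^{1/N}$, of a bounded element of $\cH$. This follows from a Poincar\'e inequality on horizontal slabs of thickness $T$, in which corridors have length at most $CT^{1-N}$. We then show that $\partial_yGF$, extended by zero, has half a derivative in a direction transversal to the sections. The two facts give $|\cR(F,v)|\le CT^{1/2}$.

For Theorem \ref{thm:brush} we compare $u_\eps$ and $\bar u_\eps$ with the solution of an intermediate problem, in which the teeth are reduced but not averaged.

\subsection{Notation}

Functions are real valued. Constants $c,C>0$ depend only on $\Omega^b$, $\Omega'$, $Y$ and $R_1$, and in Theorem \ref{thm:sharp} also on $f$. For $A\subset\R^{N+1}$, $y\in\R$ and an interval $I$, we write $A_y\subset\R^N$ for the section at height $y$, and $A_I=A\cap(\R^N\times I)$. A set lies \emph{over} $O\subset\R^N$ if it is contained in $O\times\R$. Components are connected components.

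\section{Tools and functional framework}\label{sec:tools}

\subsection{Regularity in the body}

We use the following known result \cite{JK}, \cite[Sections 2 and 3]{GM}. If $\Omega$ is a bounded Lipschitz domain and $U\in H^1(\Omega)$ solves $-\Delta U+U=f\in L^2(\Omega)$, $\partial_nU=g\in L^2(\partial\Omega)$, then
\begin{equation}\label{eq:JK}
\|U\|_{H^{3/2}(\Omega)}+\|U\|_{H^1(\partial\Omega)}\le C(\|f\|_{L^2}+\|g\|_{L^2}).
\end{equation}

\begin{lemma}\label{lem:reg}
Let $U$ solve \eqref{eq:neu} and let $p=2(N+1)/N$. Then $\|U\|_{W^{1,p}(\Omega^b)}\le C$, and the trace of $U$ on $\Omega'$ has an extension $\widetilde U$ with $\|\widetilde U\|_{H^1(\R^N)}\le C$. Moreover, for every ball $B\subset\R^{N+1}$ of radius $r$,
\begin{equation}\label{eq:small}
\|U\|_{H^1(B\cap\Omega^b)}+\|U\|_{L^2(B\cap(\Omega'\times\{0\}))}\le Cr^{1/2},\qquad \|M_\eps U-\chi_\eps U\|_{L^2(\Omega')}\le C\eps .
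\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:JK} and Sobolev's embedding. Near each point of $\overline{\Omega'}\times\{0\}$, the boundary of $\Omega^b$ is a Lipschitz graph in some direction, which we may take to be non-horizontal. Projection onto $\{y=0\}$ in that direction is a bi-Lipschitz chart which fixes the points of $\Omega'\times\{0\}$. These charts and a partition of unity give $\widetilde U$.

The first estimate in \eqref{eq:small} follows from H\"older's inequality and the bound $Cr^{1/2}\|\widetilde U\|_{H^1}$ for the $L^2$ norm of $\widetilde U$ on a strip of width $2r$. The second is Poincar\'e's inequality on each $\omega_n$.
\end{proof}

The lemma applies to $u^b$, whose Neumann datum $g_\eps-m\theta u^b$ is bounded in $L^2$ by $C\|f\|_{L^2}$.

\subsection{The geometry of a Lipschitz tooth}\label{sec:geom}

Let $Y$ be Lipschitz. We make a change of variables that preserves horizontal planes. After it, every point of a short slab can move into the interior either vertically, or horizontally towards one of finitely many vertical cylinders.

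\begin{lemma}\label{lem:geom}
There are $\rho>0$ and a smooth bi-Lipschitz diffeomorphism $\Psi(\eta,y)=(\Phi_y(\eta),y)$ of $\R^{N+1}$, with bounded second derivatives and $\Phi_0=\mathrm{id}$, with the following property. Let $Z=\Psi^{-1}(Y)$ and $\delta(z)=\dist(z,\R^{N+1}\setminus Z)$. Let $\tau>0$ be small enough, and let $J$ be any open interval of length $2\tau$.

Then the horizontal projection of $Z_J$ is covered by two disjoint open sets $O_+,O_-$ and at most $C$ open sets $O_1,O_2,\dots$, with associated balls $P_i=B(p_i,\rho)\subset\R^N$, such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item if $(\eta,y)\in Z_J$ and $\eta\in O_\pm$, then $\delta(\eta,y\pm s)\ge\rho s$ for $0\le s\le2\tau$;
\item if $(\eta,y)\in Z_J$ and $\eta\in O_i$, then $\delta(\eta+s(p_i-\eta),y)\ge\rho s$ for $0\le s\le1$;
\item if $i=k$ or $O_i\cap O_k\ne\emptyset$, then $\delta\ge\rho$ on $\operatorname{conv}(P_i\cup P_k)\times J$.
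\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1 (An inward field).} There are $\alpha,r\in(0,1)$, finitely many balls $B(z_k,r)$ covering $\overline Y$, and unit vectors $e_k$ such that $z+s(e_k+\zeta)\in Y$ whenever $z\in Y\cap B(z_k,3r)$, $0\le s\le r$ and $|\zeta|\le\alpha$. Let $\phi_k\in C_c^\infty(B(z_k,r))$ form a partition of unity on $\overline Y$, and let $X=\sum\phi_ke_k$. Making the displacements $s\phi_k(z)(e_k+\zeta)$ one after another, we obtain
\begin{equation}\label{eq:cone}
z+s(X(z)+\zeta)\in Y\qquad\text{for } z\in Y,\ 0\le s\le r,\ |\zeta|\le\alpha .
\end{equation}

\step{Step 2 (Straightening).} Write $X=(X',X_{N+1})$. Choose $\beta\in C_c^\infty(\R^{N+1};\R^N)$ equal to $X'/X_{N+1}$ where $|X_{N+1}|\ge\alpha/4$. Let $\Phi_y$ be the flow $\partial_y\Phi_y=\beta(\Phi_y,y)$, $\Phi_0=\mathrm{id}$. The functions $\sigma=X_{N+1}\circ\Psi$ and $\nu=(D\Phi_y)^{-1}(X'\circ\Psi)$ are bounded and Lipschitz.

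Let $z=(\eta,y)\in Z$, and evaluate $X$ at $\Psi(z)$. If $\pm\sigma(z)\ge\alpha/4$, then
\[
\Psi(\eta,y\pm s)=\Psi(z)+sX/|X_{N+1}|+O(s^2).
\]
If $|\sigma(z)|\le\alpha/2$, then $|(X',0)-X|\le\alpha/2$ and
\[
\Psi(\eta+s\nu(z),y)=\Psi(z)+s(X',0)+O(s^2).
\]
By \eqref{eq:cone} there is $c_0>0$ such that, for $0\le s\le c_0$, we have $\delta(\eta,y\pm s)\ge c_0s$ in the first case and $\delta(\eta+s\nu(z),y)\ge c_0s$ in the second.

\step{Step 3 (The covering).} Let $y_0$ be the centre of $J$, let $\rho$ be small, and let $\tau\le\rho$. Put $O_\pm=\{\eta:\pm\sigma(\eta,y_0)>\alpha/3\}$. Then (a) holds. Cover the rest of the projection of $Z_J$ by at most $C\rho^{-N}$ balls $O_i=B(\eta_i,\rho)$ centred in it, and put $p_i=\eta_i+c_0\nu(\eta_i,y_0)$.

For $z=(\eta,y)\in Z_J$ over $O_i$ we have $|\sigma(z)|\le\alpha/2$ and $|p_i-\eta-c_0\nu(z)|\le C\rho\le c_0^2/2$. Hence $\delta(\eta+s(p_i-\eta),y)\ge sc_0^2/2$ for $0\le s\le1$, which gives (b). In particular $\delta(p_i,y)\ge c_0^2/2$ for some $y\in J$. Since $|p_i-p_k|\le C\rho$ when $O_i\cap O_k\neq\emptyset$, (c) follows for $\rho$ small.
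\end{proof}

We call the balls $P_i$ \emph{pillars}. If $0\in J$, there are none, by (c). In that case we declare as the only pillar a ball $P_0$ with $\Psi(P_0\times(0,2\tau))\subset\omega\times(0,\delta_0)$. We fix $\tau$ so small that $P_0$ exists. Thus $P\times(J\cap(0,\infty))\subset Z$ for every pillar $P$.

Every path in $Z_J$ can be cut into finitely many arcs, each lying over one set of the covering, with consecutive arcs carrying different labels. We call this a \emph{labelled subdivision}. Since $O_+\cap O_-=\emptyset$, the neighbours of an arc labelled $\pm$ have numerical labels.

\begin{lemma}\label{lem:pillars}
The set $J\cap(0,\infty)$ can be cut at finitely many points into open intervals $I$ with the following property. If $P_i\times I$ and $P_k\times I$ lie in the same component of $Z_I$, then $P_i$ and $P_k$ lie in the same component of $Z_y$ for every $y\in I$.
\end{lemma}

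\begin{proof}
We may assume $0\notin J$. Let $J^-_{ik}$ be the set of $s\in J$ such that $P_i$ and $P_k$ are connected in $Z_y$ for all $y\in J$ with $y\le s$. Define $J^+_{ik}$ in the same way with $y\ge s$. These sets are intervals, possibly empty. Cut $J$ at their endpoints. Then each piece $I$ is contained in every $J_{ik}^\pm$ that it meets.

Take a path in $Z_I$ between the axes of two pillars, and a labelled subdivision. Consider an arc labelled $-$ whose ends lie over $O_i\cup\{p_i\}$ and $O_k\cup\{p_k\}$, and let $s\in I$ be its lowest level. By (a), its projection lies in $Z_y$ for all $y\in J$ with $y\le s$. By (b), the ends of this projection are connected in $Z_y$ to $p_i$ and $p_k$. So $s\in J^-_{ik}$, and $P_i,P_k$ are connected at every level of $I$. Arcs labelled $+$ are symmetric.

The pillars of two adjacent numerical arcs are connected at every level, by (c). If an end arc has label $k$ and contains a point over $p_i$, then $P_i$ and $P_k$ are connected at every level, by (b). The lemma follows by transitivity.
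\end{proof}

Finally we measure the length of corridors. For $0<T<1$, let $\cN(T)$ be the least integer with the following property. For every $y_0$, any two points in the same component of $Y\cap\{|y-y_0|<T\}$ are joined by a path in $Y\cap\{|y-y_0|<2T\}$ which is covered by $\cN(T)$ balls of radius $T$. Since $Y$ is bounded and contains a ball,
\begin{equation}\label{eq:N}
cT^{-1}\le\cN(T)\le CT^{-N}.
\end{equation}
By Lemma \ref{lem:N}, $\cN(T)=o(T^{-N})$ if $N\ge2$, and $\cN(T)\le CT^{-1}$ if $Y$ is polyhedral.

\section{Derivation of the results}\label{sec:results}

In Subsections \ref{sec:approx} and \ref{sec:flux} the tooth is Lipschitz. We denote by $E$ Stein's extension operator for $Y$, which is bounded in both $L^2$ and $H^1$ \cite[Chapter VI]{St}. In Subsections \ref{sec:upper} and \ref{sec:lower} the tooth is arbitrary.

\subsection{Approximation by partially constant functions}\label{sec:approx}

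\begin{prop}\label{prop:approx}
There is $T_0>0$ such that, if $T\le T_0$, $l^2\cN(T)\le T^N$ and $\|v\|_l\le1$, then some $v_0\in\cH$ satisfies
\[
\|v-v_0\|_{L^2(Y)}\le CT,\qquad \|v-v_0\|_{H^1(Y)}\le C .
\]
\end{prop}

\begin{proof}
Let $I_k=((k-1)T,(k+1)T)$, $k\in\mathbb Z$. The main point is to find constants $c_{k,\cD}$, indexed by the components $\cD$ of $Y_{I_k}$, such that
\begin{equation}\label{eq:slab}
\sum_{k,\cD}\int_{\cD}|v-c_{k,\cD}|^2\le C\Big(T^2\|v\|_{H^1(Y)}^2+\cN(T)T^{2-N}\|\nabla_\xi v\|^2_{L^2(Y)}\Big)\le CT^2 .
\end{equation}
In Steps 1--3 we work in $Z$ and write $v$ for $(Ev)\circ\Psi$. The map $\Psi$ preserves slabs, and changes horizontal gradients and covering numbers by bounded factors.

Fix $k$, let $y_0=kT$, and apply Lemma \ref{lem:geom} with $J$ centred at $y_0$. Choose constants $K$, then $K'$, large, and then $T_0$ small. Put $\Sigma=\{|y-y_0|<K'T\}$ and
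\[
v_T(z)=\fint_{B(z,T)}v,\qquad \Delta=\cN(T)^{1/2}T^{(1-N)/2}\|\nabla_\eta v\|_{L^2(Z\cap\Sigma)}+T^{1/2}\|\nabla v\|_{L^2(\Sigma)} .
\]

\step{Step 1 (Horizontal paths).} Call a path \emph{admissible} if it is horizontal, lies in $\{|y-y_0|\le KT,\ \delta\ge3T\}$, and is covered by $C\cN(T)$ balls of radius $T$. By \eqref{eq:N}, the last condition holds for every segment in $Z$. We claim that the values of $v_T$ at the ends of an admissible path differ by at most $C\Delta$.

A maximal $T$-separated subset of the path has at most $C\cN(T)$ points. By connectedness, the ends are joined by a horizontal polygonal line with steps of length at most $2T$, whose inner vertices $z_\iota$ are distinct points of this subset. A step adjacent to $z_\iota$ changes $v_T$ by at most
\[
CT\cdot T^{-(N+1)/2}\|\nabla_\eta v\|_{L^2(B(z_\iota,3T))}.
\]
These balls lie in $Z\cap\Sigma$ and have bounded overlap. The Cauchy--Schwarz inequality proves the claim.

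Put $\mu_i=v_T(p_i,y_0)$ for the numerical labels $i$, and let $|y-y_0|\le KT$. By the claim and (c), $v_T(p_i,y)$ is within $C\Delta$ of $\fint_{P_i}v_T(\cdot,y)$. Since $P_i$ has fixed radius, this mean varies with $y$ by at most $CT^{1/2}\|\nabla v\|_{L^2(\Sigma)}$. Hence
\begin{equation}\label{eq:mu}
|v_T(p_i,y)-\mu_i|\le C\Delta\qquad\text{for }|y-y_0|\le KT .
\end{equation}

\step{Step 2 (Oscillation on a component).} For $z=(\eta,y)\in Z$ with $|y-y_0|<2T$, define
\[
z^\pm=(\eta,y_0\pm KT)\ \text{ if }\eta\in O_\pm,\qquad z^i=(\eta+KT(p_i-\eta),y)\ \text{ if }\eta\in O_i .
\]
Let $z_1,z_2$ lie in one component of $Z_{I_k}$, and join them by a path $\Gamma$ as in the definition of $\cN(T)$. We have four estimates.
\begin{enumerate}
\item If $z$ lies over $O_i$, then $|v_T(z^i)-\mu_i|\le C\Delta$. Indeed, the segment from $z^i$ to $(p_i,y)$ is admissible by (b), and \eqref{eq:mu} applies.
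\item If $O_i\cap O_{i'}\ne\emptyset$, then $|\mu_i-\mu_{i'}|\le C\Delta$, by (c).
\item If $z,\hat z$ are the ends of a subarc of $\Gamma$ over $O_\pm$, then $|v_T(z^\pm)-v_T(\hat z^\pm)|\le C\Delta$. Indeed, by (a) we have $\delta\ge\rho(K-2)T$ on the projection of this arc to the level $y_0\pm KT$.
\item If $z$ lies over $O_\pm\cap O_i$, then $|v_T(z^\pm)-\mu_i|\le C\Delta$. Indeed, consider the segment from $z^\pm$ to $(p_i,y_0\pm KT)$. At the point with parameter $s\in[0,1]$, (a) and (b) give $\delta\ge\max\{\rho s,\ \rho(K-2)T-Cs\}$. This is at least $3T$ if $K$ is large.
\end{enumerate}
Let $z_1$ and $z_2$ lie over $O_{\ell_1}$ and $O_{\ell_2}$. Take a labelled subdivision of $\Gamma$ which starts with the label $\ell_1$ and ends with $\ell_2$. By (ii)--(iv), the numbers $\mu_i$ of successive numerical labels differ by at most $C\Delta$. There are at most $C$ distinct labels. So any two of the $\mu_i$ that occur differ by at most $C\Delta$, however many arcs there are. Using (i), (iii) and (iv) at the ends, or only (iii) if no numerical label occurs, we get
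\begin{equation}\label{eq:osc}
|v_T(z_1^{\ell_1})-v_T(z_2^{\ell_2})|\le C\Delta .
\end{equation}

\step{Step 3 (Proof of \eqref{eq:slab}).} In each component $\cD$ fix a point $z_1$ and put $c_{k,\cD}=v_T(z_1^{\ell_1})$. Tile the slab by cubes $Q$ of side $T$. Since $|z^\ell-z|\le CKT$, there are concentric cubes $Q^*\subset\Sigma$ of side $CKT$ which contain $B(z^\ell,T)$ for all $z\in Q\cap Z_{I_k}$. Let $v_{Q^*}$ be the mean of $v$ on $Q^*$. For $z\in Q\cap\cD$, \eqref{eq:osc} gives
\[
|v(z)-c_{k,\cD}|^2\le C|v(z)-v_{Q^*}|^2+C\fint_{Q^*}|v-v_{Q^*}|^2+C\Delta^2 .
\]
Integrate, using Poincar\'e's inequality on $Q^*$ and $|Z_{I_k}|\le CT$. We obtain $\sum_\cD\int_\cD|v-c_{k,\cD}|^2\le CT\Delta^2$. The slabs $\Sigma$ have bounded overlap as $k$ varies, so \eqref{eq:slab} follows.

\step{Step 4 (Gluing).} We return to $Y$. Let $\vartheta_k(y)=(1-|y/T-k|)_+$. The functions $\vartheta_k\chi_\cD$ form a locally finite partition of unity on $Y$, and each is locally a Lipschitz function of $y$ alone. Put $v_0=\sum c_{k,\cD}\vartheta_k\chi_\cD$. Then $\nabla_\xi v_0=0$ and
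\[
v_0-v=\sum(c_{k,\cD}-v)\vartheta_k\chi_\cD,\qquad \partial_yv_0=\sum(c_{k,\cD}-v)\vartheta_k'\chi_\cD .
\]
At most two terms are nonzero at each point, and $|\vartheta_k'|\le1/T$. Now \eqref{eq:slab} gives the result.
\end{proof}

\subsection{Regularity of the limit flux}\label{sec:flux}

For $q\in L^2(\R^{N+1})$ define
\[
\|q\|_*^2=\|q\|_{L^2}^2+\sup_{0<t\le1}t^{-1}\int_{\R^{N+1}}|q(\eta,y+t)-q(\eta,y)|^2 .
\]
This is a norm, and multiplication by a bounded Lipschitz function is bounded for it. Let $j$ be the Jacobian of $\Psi$. It is Lipschitz, and $c\le j\le C$.

\begin{prop}\label{prop:flux}
Let $\|F\|_{L^2(Y)}\le1$ and $u=GF$. Then $u_y\circ\Psi$, extended by zero outside $Z$, satisfies $\|u_y\circ\Psi\|_*\le C$.
\end{prop}

\begin{proof}
We have $\|u\|_{H^1(Y)}\le1$ and
\begin{equation}\label{eq:cell}
\int_Yu_yv_y=\int_Y(F-u)v\qquad\forall v\in V_0 .
\end{equation}
By a finite partition of unity in $y$, it suffices to bound $q=\zeta(y)\,u_y\circ\Psi$, where $\zeta\in C_c^\infty(J)$ and $J$ is as in Lemma \ref{lem:geom}. Put $g=j\cdot(\zeta(F-u)-\zeta'u_y)\circ\Psi$. Extend $q$ and $g$ by zero. Both are bounded in $L^2$.

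For functions with zero horizontal gradient, $\partial_y$ commutes with composition with $\Psi$. So \eqref{eq:cell} gives
\begin{equation}\label{eq:cons}
\int_{Z_J}jq\,v_y=\int_{Z_J}gv
\end{equation}
for every $v\in H^1(Z_J)$ with $\nabla_\eta v=0$. If $0\in J$, we require in addition that $v$ vanish over $P_0$ near $y=0$. Also, for a.e.\ $y$ the function $q(\cdot,y)$ is constant on each component of $Z_y$.

For $y\in J$, call a component of $Z_y$ \emph{thick} if it contains a pillar, and \emph{thin} otherwise. We use the same words for its points. The thick points form an open subset of $Z_J$. By (b), a thin component meets no $O_i$, so it lies in $O_+$ or in $O_-$. Let $q_\pm$ equal $q$ at the thin points over $O_\pm$, and zero elsewhere.

\step{Step 1 (Thin components are dead ends).} Let $S\subset O_-$ be a thin component of $Z_y$, and let $y'\in J$, $y'>y$. Suppose $\eta\in\overline S\cap Z_{y'}$. The open sets $O_+$ and $O_i$ do not meet $S$, so $\eta\in O_-$. By (a), $\eta\in Z_y$, and hence $\eta\in S$.

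Therefore $\chi_S(\eta)$ is locally constant in the part of $Z_J$ above the level $y$. Since $S$ meets no pillar, $S\cap Z_{y'}$ is a union of thin components. We also conclude that, on each vertical line over $O_-$, both the points of $Z_J$ and the thin points form intervals. The same holds over $O_+$, with the vertical direction reversed.

\step{Step 2 (The thin part).} With $S$ as above, use \eqref{eq:cons} with $v(\eta,s)=\chi_S(\eta)\psi(s)$, $\psi\in C_c^\infty(y,\infty)$. It shows that $s\mapsto\int_S(jq)(\cdot,s)$ has derivative $-\int_Sg(\cdot,s)$ on $(y,\infty)$. Let $y$ and $y'=y+t$ be Lebesgue points of the map $s\mapsto(jq)(\cdot,s)\in L^2(\R^N)$. Mark values at the level $y'$ by a prime. By Step 1,
\[
\int_S(jq_--j'q_-')\,d\eta=\int_y^{y+t}\!\!\int_Sg(\eta,s)\,d\eta\,ds .
\]
Multiply by the constant value of $q(\cdot,y)$ on $S$, and sum over all such $S$. For a.e.\ $y\in\R$ we obtain
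\[
\int_{\R^N}q_-(jq_--j'q'_-)\,d\eta=\int_y^{y+t}\!\!\int_{\R^N}q_-(\eta,y)g(\eta,s)\,d\eta\,ds=:\Lambda(y).
\]
Expanding the square, it follows that
\[
\int_{\R^N}j'(q'_--q_-)^2=\int_{\R^N}j'(q'_-)^2-\int_{\R^N}jq_-^2+\int_{\R^N}(j'-j)q_-^2+2\Lambda(y).
\]
Integrate over $y\in\R$. The first two terms on the right cancel, and the others are at most $Ct$. Hence $\|q_-\|_*\le C$.

The argument for $q_+$ is symmetric, with $\psi\in C_c^\infty(-\infty,y)$. These test functions are allowed also when $0\in J$, because thin components do not meet $P_0$.

\step{Step 3 ($q$ is bounded on the thick part).} Over a pillar, $u\circ\Psi=U(y)$ and $u_y\circ\Psi=U'$. Let $s_1$ and $s_2$ be the minimum and maximum of $U$ on $[y_1,y_2]\subset J\cap(0,\infty)$. Let $\pi$ be the truncation to $[s_1,s_2]$. Testing \eqref{eq:cell} with $\pi(u)-\pi(0)\in V_0$ gives
\[
\frac{(s_2-s_1)^2}{y_2-y_1}\le\int_{y_1}^{y_2}|U'|^2\le C\int_{\{s_1<u<s_2\}}u_y^2\le C(s_2-s_1).
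\]
Thus $|U'|\le C$, and $|q|\le C$ a.e.\ on the thick set.

\step{Step 4 (The thick part).} Let $I$ be an interval from Lemma \ref{lem:pillars}, and let $\cD$ be a component of $Z_I$ which contains thick points. There are finitely many such pairs. Let $A$ be the set of thick points of $\cD$. It remains to prove $\|q\chi_A\|_*\le C$.

First, $\|\chi_A\|_*\le C$. Indeed, consider a vertical segment of length $t$ with exactly one end in $A$. Either it meets $\partial(Z_I)$, or it lies in $\cD$ and its other end is thin. The lower ends of the segments of the first kind form a set of measure at most $Ct$, since $Y$ is Lipschitz. The same holds for the second kind, since the thin points of each vertical line form an interval.

By Lemma \ref{lem:pillars}, $A_y$ is a single component of $Z_y$ for each $y\in I$. So $q=r(y)$ on $A$, where $|r|\le C$ by Step 3. Let $p(y)=\int_{A_y}j$. Then $p\ge c$ on $I$, and $\int|p(y+t)-p(y)|^2dy\le Ct$ by the bound on $\chi_A$.

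Let $S_\pm$ be the intersection of $O_\pm$ with the projection of $\cD$. By Step 1, all points of $Z_I$ over $S_\pm$ belong to $\cD$. Hence
\[
r(y)p(y)=\int_{\cD_y}jq-\int_{S_+}jq_+-\int_{S_-}jq_-\qquad\text{for a.e. }y\in I .
\]
By \eqref{eq:cons} with $v=\chi_\cD\psi(y)$, $\psi\in C_c^\infty(I)$, the first term on the right is bounded in $H^1(I)$. The other two are controlled by Step 2, because $S_\pm$ do not depend on $y$. Therefore
\[
\int_{I\cap(I-t)}|(rp)(y+t)-(rp)(y)|^2dy\le Ct .
\]
Since $p\ge c$ and $|r|\le C$, the same bound holds for $r$. Extending $r$ by zero outside $I$ adds at most $Ct$ to the integral over $\R$. The functions $r$ and $\chi_A$ are bounded, so $\|r\chi_A\|_*\le C$.
\end{proof}

\subsection{The contribution of the tooth}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tooth}}]
(i) Let $l_k\to0$, $\|F_k\|_{L^2}\le1$, and $v_k\in V$ with $\|v_k\|_{l_k}\le1$. Along a subsequence, $F_k\rightharpoonup F$ in $L^2$, and $v_k\to v\in V_0$ weakly in $H^1$ and strongly in $L^2$. The identity $\|GF\|_{H^1}^2=\int F\,GF$ shows that $G:L^2(Y)\to H^1(Y)$ is compact. Thus $\cR(F_k,v_k)\to\cR(F,v)=0$.

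(ii) and (iii). We claim that, for Lipschitz $Y$,
\begin{equation}\label{eq:key}
\kappa(l)\le CT^{1/2}\qquad\text{whenever } T\le T_0\text{ and }l^2\cN(T)\le T^N .
\end{equation}
Let $\|F\|_{L^2}\le1$, $u=GF$, and $v\in V$ with $\|v\|_l\le1$. Take $v_0$ from Proposition \ref{prop:approx} and put $w=v-v_0$. Since $v_0-\gamma(v_0)\in V_0$ and $\gamma(v_0)=-\gamma(w)$,
\[
\cR(F,v)=\int_Yu_yw_y-\int_Y(F-u)(w-\gamma(w)).
\]
The trace inequality in $\omega\times(0,\delta_0)$ gives $|\gamma(w)|^2\le C\|w\|_{L^2}\|w\|_{H^1}\le CT$. So the second integral is $O(T^{1/2})$.

For the first one, let $W=(Ew)\circ\Psi$ and let $Q=j\cdot(u_y\circ\Psi)$, extended by zero. In $Z$ we have $W_y=(w_y+\beta\cdot\nabla_\xi v)\circ\Psi$. Also $\|\nabla_\xi v\|_{L^2}\le l\le T^{1/2}$. Hence
\[
\int_Yu_yw_y=\int_{\R^{N+1}}QW_y+O(T^{1/2}).
\]
Put $Q_T(\eta,y)=\fint_0^TQ(\eta,y+t)\,dt$. By Proposition \ref{prop:flux}, $\|Q-Q_T\|_{L^2}\le CT^{1/2}$ and $\|\partial_yQ_T\|_{L^2}\le CT^{-1/2}$. Therefore
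\[
\Big|\int QW_y\Big|\le\|Q-Q_T\|_{L^2}\|W_y\|_{L^2}+\|\partial_yQ_T\|_{L^2}\|W\|_{L^2}\le CT^{1/2},
\]
which proves \eqref{eq:key}.

By \eqref{eq:N} we may take $T=Cl^{1/N}$. If $N\ge2$, Lemma \ref{lem:N} allows $T=s\,l^{1/N}$ for any fixed $s>0$ and all small $l$. Then $\limsup_{l\to0}l^{-1/(2N)}\kappa(l)\le Cs^{1/2}$, and we let $s\to0$. If $Y$ is polyhedral, the same lemma allows $T=Cl^{2/(N+1)}$.
\end{proof}

\subsection{An intermediate problem}\label{sec:upper}

Let $\widehat X$ be the space of $\varphi\in H^1(\Omega^b)\oplus H^1(\Omega_\eps^a)$ whose two traces have the same mean on each $\omega_n$. It contains $H^1(\Omega_\eps)$. Let $X_\eps=\{\varphi\in\widehat X:\varphi^n\in\cH\text{ for all }n\}$, and let $w\in X_\eps$ solve
\[
a(w,\varphi)=\int_{\Omega_\eps}f\varphi\qquad\forall\varphi\in X_\eps .
\]
Write $w^b=w|_{\Omega^b}$ and $c_n=\fint_{\omega_n}w^b$. Since $\cH=\R h\oplus V_0$ is orthogonal for $b$, we have
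\[
w^n=c_nh+Gf^n=c_n+G(f^n-c_n)
\]
and
\begin{equation}\label{eq:wb}
(w^b,\varphi)_{H^1(\Omega^b)}+m\int_{\Omega'}(M_\eps w^b)\varphi=\int_{\Omega^b}f\varphi+\int_{\Omega'}g_\eps\varphi\qquad\forall\varphi\in H^1(\Omega^b).
\end{equation}
In particular Lemma \ref{lem:reg} applies to $w^b$. From now on $k_\eps=\kappa(\eps)+\eps^{1/2}$, and suprema are taken over $\|f\|_{L^2(\Omega_\eps)}\le1$.

\begin{prop}\label{prop:inter}
If $\|f\|_{L^2}\le1$ and $e=u_\eps-w$, then
\[
\tn e\le Ck_\eps,\qquad \Big|\int_{\Omega_\eps}fe-\tn e^2\Big|\le C\eps^{1/2}k_\eps .
\]
\end{prop}

\begin{proof}
Let $r(\varphi)=a(w,\varphi)-\int f\varphi$ for $\varphi\in\widehat X$. Subtract from $\varphi$ the element of $X_\eps$ which agrees with it in $\Omega^b$ and is constant on each tooth. This gives
\[
|r(\varphi)|=\Big|\sum_n|\omega_n|\,\cR\big(f^n-c_n,\varphi^n-\gamma(\varphi^n)\big)\Big|\le C\kappa(\eps)\tn\varphi .
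\]
Let $\widetilde w\in H^1(\R^N)$ extend the trace of $w^b$ as in Lemma \ref{lem:reg}. Define $z=0$ in $\Omega^b$ and
\[
z(x,y)=(\widetilde w(x)-c_n)(1-y/l_n)_+\quad\text{in }Y_n .
\]
Poincar\'e's inequality on $B_n$ gives $\|z\|^2_{H^1(Y_n)}\le Cl_n\|\nabla\widetilde w\|_{L^2(B_n)}^2$. So $\tn z\le C\eps^{1/2}$. Moreover $z\in\widehat X$ and $w+z\in H^1(\Omega_\eps)$.

For $\varphi\in H^1(\Omega_\eps)$ we have $a(e,\varphi)=-r(\varphi)$. Taking $\varphi=e-z$ gives
\[
\tn e^2=a(e,z)-r(e)+r(z),
\]
and the first estimate follows. Taking $\varphi=w+z$ and using $r(w)=0$ gives $a(e,w)=-a(e,z)-r(z)$. Hence
\[
\int fe=a(w,e)-r(e)=\tn e^2-2a(e,z)-2r(z),
\]
which yields the second estimate.
\end{proof}

\begin{prop}\label{prop:dens}
We have
\[
c\,d_\eps-C\eps\le\sup\tn{\bar u_\eps-w}\le C(d_\eps+\eps),\qquad \sup\|\bar u_\eps-w\|_{L^2(\Omega_\eps)}\le C(D_{\eps,1}+\eps).
\]
\end{prop}

\begin{proof}
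Let $v=u^b-w^b$. On the $n$-th tooth, $\bar u_\eps-w$ unfolds to $(\fint_{\omega_n}v)h$. So $\tn{\bar u_\eps-w}$ is comparable to $\|v\|_{H^1(\Omega^b)}$. The difference of \eqref{eq:robin} and \eqref{eq:wb} can be written in two ways:
\begin{align}
(v,\varphi)_{H^1(\Omega^b)}+m\int_{\Omega'}\theta v\varphi&=m\int_{\Omega'}(M_\eps w^b-\theta w^b)\varphi,\label{eq:d1}\\
(v,\varphi)_{H^1(\Omega^b)}+m\int_{\Omega'}(M_\eps v)\varphi&=m\int_{\Omega'}(M_\eps u^b-\theta u^b)\varphi.\label{eq:d2}
\end{align}
The traces on $\Omega'$ of $H^1(\Omega^b)$ are exactly the restrictions of $H^{1/2}(\R^N)$, with control of the norms. By \eqref{eq:d1}, $\|v\|_{H^1}$ is thus comparable to $\|M_\eps w^b-\theta w^b\|_{H^{-1/2}}$. By \eqref{eq:small}, this equals $\|(\chi_\eps-\theta)w^b\|_{H^{-1/2}}+O(\eps)$.

By \eqref{eq:wb}, $w^b/C$ is a competitor in the definition of $d_\eps$. Conversely, let $U$ be a competitor with data $f,g$. Extend $f$ to $Y_n$ by the constant value of $g/m+M_\eps U$ on $\omega_n$. Then $\|f\|_{L^2(\Omega_\eps)}\le C$ and $w^b=U$. This proves the first assertion.

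For the second, let $\|f_1\|_{L^2(\Omega_\eps)}\le1$, and let $w_1$ solve the intermediate problem with source $f_1$. Use \eqref{eq:wb} for $w_1$ with test function $v$, and \eqref{eq:d2} with test function $w_1^b$. We get
\[
\int_{\Omega_\eps}f_1(\bar u_\eps-w)=m\int_{\Omega'}(M_\eps u^b-\theta u^b)w_1^b .
\]
By Lemma \ref{lem:reg}, this is at most $C(D_{\eps,1}+\eps)$.
\end{proof}

\subsection{Lower bounds and conclusion}\label{sec:lower}

\begin{prop}\label{prop:lower}
There are $c,\eps_0>0$ such that $\cE^1_\eps\ge c\,k_\eps$ for all $\eps\le\eps_0$, all arrangements and all $\theta$.
\end{prop}

\begin{proof}
Let $\eps<\min\{1,\delta_0\}$ and let $Y_1$ be a widest tooth. To simplify the notation, assume $x_1=0$. We use sources supported in $Y_1$, with $f^1=\eps^{-N/2}F$, so that $\|f\|_{L^2}=\|F\|_{L^2}$. In this proof $c_n=\fint_{\omega_n}u^b$.

\step{Step 1 (The junction).} Suppose that $\eps^{-1/2}\cE_\eps^1\to0$ along a sequence of brushes and densities with $\eps\to0$. Take $F=1/m$, so that $g_\eps=\eps^{-N/2}\chi_{\omega_1}$. Put
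\[
U_\eps(\xi,s)=\eps^{N/2-1}\big(u^b(\eps\xi,\eps s)-c_1\big),\qquad (\xi,s)\in\omega\times(-1/\eps,0).
\]
With $p=2(N+1)/N$, we have $\|\nabla U_\eps\|_{L^p}\le\|\nabla u^b\|_{L^p}\le C$.

The two traces of $u_\eps-\bar u_\eps$ on $\omega_1$ differ by $u^b-c_1$, which has mean zero. The scaled trace and Poincar\'e inequalities on $\omega_1\times(-\eps,0)$ and $\omega_1\times(0,\eps)$ give $\|u^b-c_1\|_{L^2(\omega_1)}\le C\eps^{1/2}\cE^1_\eps$. Hence $\|U_\eps(\cdot,0)\|_{L^2(\omega)}\le C\eps^{-1/2}\cE_\eps^1\to0$.

So a subsequence converges, weakly in $H^1$ on bounded sets, to a function $U$ on $\omega\times(-\infty,0)$ with $U(\cdot,0)=0$ and $\nabla U\in L^p$. Rescale \eqref{eq:robin}. The zero-order terms tend to zero by \eqref{eq:small}, and we obtain
\[
\int\nabla U\cdot\nabla\varphi=\int_\omega\varphi(\cdot,0)\qquad\forall\varphi\in C_c^\infty(\omega\times(-\infty,0]).
\]
Thus $U-s$, extended by zero for $s>0$, is harmonic in $\omega\times\R$. It therefore vanishes, which contradicts $\nabla U\in L^p$. We conclude that $\cE^1_\eps\ge c\,\eps^{1/2}$ for small $\eps$.

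\step{Step 2 (The tooth).} Let $\|F\|_{L^2}\le1$ and $v\in V$ with $\|v\|_\eps\le1$. Define $\varphi$ on $Y_1$ by $\varphi^1=\eps^{-N/2}v$. Its trace on $\omega_1$ has mean zero. By Poincar\'e's inequality and scaling, its restriction to $\omega_1\times(0,\eps)$ has an extension which is bounded in $H^1(\R^{N+1})$ and supported in a ball $B$ of radius $C\eps$. Use this extension to define $\varphi$ on $\Omega_\eps\setminus Y_1$. Then $\varphi\in H^1(\Omega_\eps)$ and $\tn\varphi\le C$, so
\[
\Big|a(\bar u_\eps,\varphi)-\int f\varphi\Big|\le C\cE_\eps^1 .
\]
By \eqref{eq:small}, the contribution of $Y_1$ to the left side is
\[
\cR(F-\eps^{N/2}c_1,v)=\cR(F,v)+O(\eps^{1/2}),
\]
and that of $\Omega^b$ is $O(\eps^{1/2})$. On the other teeth $\bar u^{\,n}_\eps=c_nh$. The sum of $|\omega_n|c_n^2$ over those meeting $B$ is at most $C\eps$, again by \eqref{eq:small}. So they also contribute $O(\eps^{1/2})$. Thus $\kappa(\eps)\le C\cE^1_\eps+C\eps^{1/2}$, and Step 1 completes the proof.
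\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:brush}}]
The upper bound in \eqref{eq:E1} follows from Propositions \ref{prop:inter} and \ref{prop:dens}. They also give $d_\eps\le C(\cE^1_\eps+k_\eps)$. With Proposition \ref{prop:lower}, this is the lower bound.

The functions $u_\eps$ and $w$ do not depend on $\theta$. Apply Propositions \ref{prop:dens} and \ref{prop:lower} with $\theta=\chi_\eps$, for which $d_\eps=0$. We find $\sup\tn{u_\eps-w}\ge c\,k_\eps$ for small $\eps$. The operator $f\mapsto u_\eps-w$ is self-adjoint in $L^2(\Omega_\eps)$, so its norm is $\sup|\int f(u_\eps-w)|$. By Proposition \ref{prop:inter}, this norm lies between $c\,k_\eps^2-C\eps$ and $Ck_\eps^2$. Proposition \ref{prop:dens} now gives \eqref{eq:E0}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:rates}}]
Only \eqref{eq:orig} remains to be proved. Poincar\'e's inequality on $B_n$ gives
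\begin{align*}
\sum_n\int_{\omega_n}\|f^n-f^*(x)\|_{L^2(Y)}^2dx&\le\sum_nl_n^{-N}\int_0^L\!\!\int_{B_n\times B_n}|f(x',y)-f(x,y)|^2\,dx'dx\,dy\\
&\le C\eps^2\|\nabla_xf\|^2_{L^2}.
\end{align*}
Let $A=\|f\|_{L^2}+\|\nabla_xf\|_{L^2}$. Then $\|g_\eps-\chi_\eps g_*\|_{L^2}\le C\eps A$ and $\|g_*\|_{H^1(\R^N)}\le CA$. Hence
\[
\|u^b-u^b_*\|_{H^1(\Omega^b)}\le C\|g_\eps-\theta g_*\|_{H^{-1/2}}\le C(\eps+D_{\eps,1/2})A .
\]
By \eqref{eq:ustar} and \eqref{eq:corr}, these two estimates give $\tn{\bar u_\eps-u^*_\eps}\le C(\eps+D_{\eps,1/2})A$. Adding the bound for $\cE^1_\eps$ finishes the proof.
\end{proof}

\section{Optimality of the rates}\label{sec:examples}

In this section $\omega=(-1/2,1/2)^N$ and $\xi=(\xi_1,\xi')$. The first three examples have connected horizontal sections, so the limit problem in the tooth is a single ordinary differential equation.

\begin{lemma}\label{lem:test}
In the setting of Theorem \ref{thm:sharp}, suppose that all sections of $Y$ are connected. Let $L$ be the height of $Y$, and fix $L'<L$. There are $c,t_0,\eps_1>0$ with the following property. If $v\in H^1(Y)\setminus\{0\}$ vanishes near $y=0$ and for $y>L'$, $v_y\ge0$, and $\int_Y|v|\le t_0\int_Yv_y$, then
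\[
e(\eps)\ge c\,\|v\|_\eps^{-1}\int_Yv_y\qquad\text{for }\eps\le\eps_1 .
\]
\end{lemma}

\begin{proof}
Here $h=h(y)$. It minimizes $b(h,h)$ in $\cH$ subject to $\gamma(h)=1$, so $0\le h\le1$. With $p(y)=|Y_y|$, it satisfies $ph'=-\int_y^Lph$, so it is nonincreasing. If $h$ vanished at some $y_1<L$, then $h$ and $ph'$ would both vanish there. As $p$ is bounded below on $(0,y_1]$, this would force $h(0)=0$. Thus $h>0$ on $[0,L)$, and $-h'\ge c$ on $(0,L')$. For small $t_0$ we get $|b(h,v)|\ge c\int v_y$.

The function $u^b$ does not depend on $\eps$. It is positive on $\Omega'\times\{0\}$, by the maximum principle and Hopf's lemma. So $\|M_\eps u^b\|_{L^2}^2\to\int\theta|u^b|^2>0$. We have $\bar u_\eps^{\,n}=c_nh$ with $c_n=\fint_{\omega_n}u^b$. Let $\varphi^n=c_nv$ and $\varphi=0$ in $\Omega^b$. Then $\varphi\in H^1(\Omega_\eps)$ and
\[
a(\bar u_\eps-u_\eps,\varphi)=\|M_\eps u^b\|_{L^2}^2\,b(h,v),\qquad\tn\varphi=\|M_\eps u^b\|_{L^2}\|v\|_\eps .
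\]
The lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
\step{(i) Winding ridges.} Choose disjoint closed cubes $Q_k\subset\omega\cap\{\xi_1\ge0\}$ of sides $a_k\to0$, each with a face on $\{\xi_1=0\}$. Choose integers $n_k\ge2$, $n_k\to\infty$, so large that $\eps_k=n_k^{-N}$ satisfies $\lambda(\eps_k)\le a_k^{(N+1)/2}/k$.

Divide $Q_k$ into $n_k^N$ cubes of side $4t_k$, where $t_k=a_k/(4n_k)$. Order them so that consecutive cubes share a face and the first has a face on $\{\xi_1=0\}$. Let $\Gamma_k$ be the polygonal line through their centres, prolonged from the first centre parallel to the $\xi_1$-axis up to $\{\xi_1=-t_k\}$. With $\dist_\infty$ the distance in the maximum norm, define
\[
\mathsf H(\xi)=1+\max\Big\{(-\xi_1)_+,\ \sup_k\big(t_k-\dist_\infty(\xi,\Gamma_k)\big)_+\Big\},\qquad Y=\{\xi\in\omega,\ 0<y<\mathsf H(\xi)\}.
\]
The function $\mathsf H$ is $1$-Lipschitz, so $Y$ is a Lipschitz tooth. Its section at height $1+s$, $s\ge0$, consists of $\omega\cap\{\xi_1<-s\}$ and the tubes $\{\dist_\infty(\cdot,\Gamma_k)<t_k-s\}$ with $t_k>s$. Each of these tubes meets the first set. So all sections are connected.

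Apart from its initial piece, the tube $\{\dist_\infty(\cdot,\Gamma_k)<t_k\}$ is a chain of cubes of side $2t_k$, centred alternately at the vertices and at the midpoints of the edges. Define $\phi$ on the tube as follows. It is zero on the initial piece, equals $(i-1)n_k^{-N}$ on the cube at the $i$-th centre, and is affine on the connecting cubes. Then $|\nabla\phi|\le\eps_k/t_k$.

Let $v=\phi(\xi)(y-1)_+$ over this tube, and $v=0$ elsewhere. Since $\mathsf H=1$ on the boundary of the tube in $\{\xi_1>0\}$, we have $v\in H^1(Y)$. Moreover
\[
\int_Yv_y\ge c\,a_k^Nt_k,\qquad\int_Y|v|\le t_k\int_Yv_y,\qquad\|v\|^2_{\eps_k}\le3a_k^Nt_k .
\]
For large $k$, Lemma \ref{lem:test} gives
\[
e(\eps_k)\ge c\,(a_k^Nt_k)^{1/2}\ge c\,a_k^{(N+1)/2}\eps_k^{1/(2N)}\ge c\,k\,\lambda(\eps_k)\eps_k^{1/(2N)} .
\]

\step{(ii) A straight ridge.} Let $Y=\{\xi\in\omega,\ 0<y<\mathsf H(\xi)\}$ with
\[
\mathsf H(\xi)=\max\big\{1-|\xi'|_\infty,\ \tfrac34-\xi_1,\ \min\{1,\tfrac34+\xi_1\}\big\}.
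\]
This tooth is polyhedral, has height $5/4$, and its sections are connected. For $t<1/8$ put $v=\min\{1,8(\xi_1)_+\}\,(y-1+t)_+$. Then $\int v_y\ge t/4$ and $\int|v|\le t\int v_y$. The horizontal gradient of $v$ is at most $8t$, and is supported in $\{|\xi'|_\infty\le t,\ 1-t\le y\le1\}$. So $\|v\|_\eps^2\le C(t+\eps^{-2}t^{N+2})$. With $t=\eps^{2/(N+1)}$, Lemma \ref{lem:test} gives $e(\eps)\ge c\,t^{1/2}$.

\step{(iii) A corrugated side.} For $k\ge2$ let $a_k=2^{-k}$, and choose integers $n_k\to\infty$ with $\lambda(1/n_k)\le a_k/k$. Put $\varsigma(1+s)=a_k|\sin(\pi n_ks/a_k)|$ for $s\in[a_k,2a_k]$, and $\varsigma=0$ elsewhere. The tooth
\[
Y=\{-\tfrac12<\xi_1<\tfrac12+\varsigma(y),\ |\xi'|_\infty<\tfrac12,\ 0<y<2\}
\]
has continuous boundary and connected sections. Let $y_i$ be the zeros of $\varsigma$ in $[1+a_k,1+2a_k]$. Put $v=a_k^{-1}(\xi_1-\frac12)_+(y-y_i)$ for $y_i<y<y_{i+1}$, and $v=0$ elsewhere. Then $v\in H^1(Y)$ and
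\[
\int_Y v_y\ge c\,a_k^2,\qquad \int_Y|v|\le\frac{a_k}{n_k}\int_Y v_y,\qquad\|v\|^2_{1/n_k}\le3a_k^2 .
\]
Hence $e(1/n_k)\ge c\,a_k\ge c\,k\lambda(1/n_k)$ for large $k$.

\step{(iv) Slit fingers.} Take open cubes $Q_k\subset\omega$ with disjoint closures and sides $a_k$. Let $b_k$ be the first coordinate of the centre of $Q_k$. Choose integers $n_k$ with $a_kn_k\to\infty$. Let $Y$ be the union of $\omega\times(0,1)$ and the fingers $Q_k\times[1,2)$, where from the $k$-th finger we remove the slits $\{\xi_1\ge b_k,\ y=y_i\}$, $y_i=1+i/n_k$, $0<i<n_k$.

Fix $0\ne\psi\in C_c^\infty(1,2)$. On the $k$-th finger put $F=\psi-\psi''$ and
\[
v=a_k^{-1}(\xi_1-b_k)_+\big(\psi(y)-\psi(y_i)\big)\qquad\text{for }y_i<y<y_{i+1},\quad 0\le i<n_k .
\]
Let both vanish elsewhere. The sections of the finger are connected, so $GF=\psi$ on it and $GF=0$ elsewhere. We have $v\in V$, $\|F\|_{L^2}^2=Ca_k^N$, and
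\[
\cR(F,v)=a_k^N\Big(\tfrac18\|\psi'\|_{L^2}^2+O(1/n_k)\Big),\qquad\|v\|_l^2\le Ca_k^N\big(1+(la_kn_k)^{-2}\big).
\]
Letting $k\to\infty$ gives $\kappa(l)\ge c$ for every $l>0$. Now apply \eqref{eq:E0}.
\end{proof}

\begin{remark}\label{rem:L2}
For periodic brushes, Theorem \ref{thm:brush} gives $\cE_\eps^0\ge c\,e(\eps)^2-C\eps$. So the $L^2$ exponents $1/N$ for Lipschitz teeth and $2/(N+1)$ for polyhedral teeth are optimal when $N\ge2$.

For $N=1$, take $\Omega'$ tiled exactly by the period cells, and $f=1$. Then $u_\eps=1$, and $U=u^b-1$ solves \eqref{eq:robin} with zero source and $g=m(\chi_\eps-\theta)$. Testing with $1$ and with $U$ gives
\[
\int_{\Omega_\eps}(\bar u_\eps-u_\eps)=m\int_{\Omega'}(\chi_\eps-\theta)U\ge\|U\|^2_{H^1(\Omega^b)}\ge c\|\chi_\eps-\theta\|^2_{H^{-1/2}}\ge c\,\eps .
\]
The last inequality follows by pairing with a sum of rescaled bumps supported in the $\omega_n$. Hence the rate $\eps$ is optimal as well.
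\end{remark}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:disc}
\begin{enumerate}
\item $c\|\chi_\eps-\theta\|_{H^{-1/2}(\R^N)}\le d_\eps\le CD_{\eps,1/2}$. If $N=1$, the three quantities are comparable.
\item If $\chi_\eps\overset{*}{\rightharpoonup}\theta$ in $L^\infty(\Omega')$, then $D_{\eps,1}\le D_{\eps,1/2}\to0$.
\item Let $\Omega'$ be Lipschitz. Suppose that, for a grid of cubes of side at most $K\eps$, we have $\int_Q(\chi_\eps-\theta)=0$ on every cube $Q$ at distance at least $K\eps$ from $\partial\Omega'$. Then $D_{\eps,s}\le C_K\eps^s$. This applies to periodic brushes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $U$ constant for the first inequality, and use Lemma \ref{lem:reg} for the second. If $N=1$, multiplication by $\phi\in H^1(\R)$ has norm at most $C\|\phi\|_{H^1}$ on $L^2$ and on $H^1$, hence on $H^{\pm1/2}$.

(ii) By Rellich's theorem, the products $\phi\psi$ with $\|\phi\|_{H^1}\le1$ and $\|\psi\|_{H^{1/2}}\le1$ form a relatively compact subset of $L^1(\Omega')$. Weak-$*$ convergence is uniform on such sets.

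(iii) Let $\|\phi\|_{H^1}\le1$ and $\|\psi\|_{H^s}\le1$. On the cubes in the hypothesis, replace $\phi$ and $\psi$ by their means. Then $\int(\chi_\eps-\theta)\phi\psi$ vanishes there. The error is $O(\eps^s)$, by Poincar\'e's inequality and interpolation. The other cubes lie in a $C\eps$-neighbourhood of $\partial\Omega'$. There the $L^2$ norm of $\phi$ is $O(\eps^{1/2})$, and that of $\psi$ is $O(\eps^{s-1/2})$.
\end{proof}

\begin{lemma}\label{lem:N}
If $Y$ is polyhedral, then $\cN(T)\le CT^{-1}$. If $Y$ is Lipschitz and $N\ge2$, then $T^N\cN(T)\to0$ as $T\to0$.
\end{lemma}

\begin{proof}
Let $I=(y_0-T,y_0+T)$. In the polyhedral case, triangulate $\overline Y$. Then $Y_I$ is a disjoint union of a bounded number of relatively open convex sets. Two points of one component are linked by a simple chain of these sets, in which, of two consecutive sets, one meets the closure of the other. So they are joined in $Y_I$ by a polygonal line with a bounded number of segments. This proves the first claim.

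Now let $Y$ be Lipschitz, and fix $R>1$ and a finite atlas of $\partial Y$. Call $z\in\partial Y$ \emph{flat} if, in a chart containing $B(z,10RT)$, the function describing $\partial Y$ is within $T/4$ of an affine function on the ball of radius $3RT$ about the projection of $z$. By the theorems of Rademacher and Egorov, the outer surface measure $s(T)$ of the set of non-flat points tends to zero as $T\to0$.

Cover $Y_I$ by at most $C(RT)^{-N}$ balls $B$ of radius $RT$ whose doubles have bounded overlap. Call $B$ \emph{good} if it misses $\partial Y$ or its double contains a flat point, and \emph{bad} otherwise. The double of a bad ball contains a piece of $\partial Y$ of measure at least $c(RT)^N$, made of non-flat points. So there are at most $Cs(T)(RT)^{-N}$ bad balls.

In a good ball, any two points of $Y_I$ are joined by at most three segments in $Y\cap\{|y-y_0|<2T\}$. If the ball misses $\partial Y$, use the segment between them. Otherwise shift this segment inwards by $T/2$ along the axis of the chart, and join its ends to the two points. Such a path is covered by $CR$ balls of radius $T$.

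Consider the open covering of $Y_I$ by the sets $Y_I\cap B$ for good $B$, and the components of $Y_I\cap B$ for bad $B$. Two points of one component of $Y_I$ are linked by a simple chain of these sets. In a good set use the path just described. In a bad one use any path inside it, and note that the whole bad ball is covered by $CR^N$ balls of radius $T$. We obtain
\[
\cN(T)\le CT^{-N}\big(R^{1-N}+s(T)\big),
\]
with $C$ independent of $R$. Let $T\to0$ and then $R\to\infty$.
\end{proof}

\end{document}
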